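\documentclass[11pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Quantum estimation of a mean vector via coherent sample filtering: An additive confidence bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For independent samples of a heavy-tailed random vector, the costs of dimension and confidence in mean estimation add. For the known quantum estimators they multiply, so that the quantum advantage can disappear at high confidence. We show that this loss is avoidable. Given a unitary that prepares a random vector in $\RR^d$ with covariance at most $\sigma^2I$, we estimate its mean to Euclidean error $\eps$ with probability $1-\delta$ using $O\{(d+\log(1/\delta))\log(d+1)\,\sigma/\eps\}$ queries. The best previous bound is $O\{d\log(d/\delta)\,\sigma/\eps\}$, and a lower bound shows that ours is optimal up to the factor $\log(d+1)$. The estimator holds a weighted sample in superposition, removes outliers from it with a covariance filter, and couples the filtered mean slowly to a Gaussian probe. The analysis rests on an operator inequality for the filtered mean and on an energy estimate in complex time that needs no spectral gap. We also treat anisotropic and unknown covariances.
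\end{abstract}

\section{Introduction}

Most Monte Carlo computations come down to estimating the mean $\mu$ of a random vector $X\in\RR^d$, often with a small failure probability $\delta$. For independent samples the price of such confidence is well understood, even when $X$ has nothing more than a covariance matrix $\Sigma$. After the univariate work of \citet{Cat12} and the multivariate median-of-means bounds of \citet{Min15}, \citet{LM19} showed that $N$ samples give the error
\begin{equation}\label{eq:LM}
C\bigg(\sqrt{\frac{\tr\Sigma}{N}}+\sqrt{\frac{\|\Sigma\|\log(2/\delta)}{N}}\bigg)
\end{equation}
with probability $1-\delta$. Their point is that the confidence term involves $\|\Sigma\|$ and not $\tr\Sigma$. When $\Sigma\preceq\sigma^2I$, accuracy $\eps$ therefore costs $O\{(d+\log(1/\delta))\sigma^2/\eps^2\}$ samples, and a failure probability of $e^{-d}$ costs no more than a constant one. \citet{Hop20} attained the same rate in polynomial time.

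A quantum computer that can run the sampler coherently needs fewer calls to it. In one dimension, a line of work \citep{BHMT02,Hei02,Mon15,Ham21} led to the optimal $O\{\log(1/\delta)\sigma/\eps\}$ queries of \citet{KO23}. \citet{CHJ22} set out to extend the theory behind \eqref{eq:LM} to this setting, and their estimator is now a standard subroutine in quantum optimization \citep{SZ23}. \citet{Tan25} removed most of its logarithmic factors, obtaining error $\sqrt{d\tr\Sigma}/n$ from $O\{n\log(d/\delta)\}$ queries. More recent work treats vectors whose norm has only a moment of order below two \citep{LLAZL26,Sen26}. In the multivariate finite-variance bounds, however, $\log(1/\delta)$ multiplies the trace term. For $\Sigma=I$ and $\delta=e^{-d}$, the best quantum bound that we know of is $O(d^2/\eps)$. This is worse than the classical $O(d/\eps^2)$ unless $\eps\lesssim1/d$. These works thus leave open whether the Lugosi--Mendelson phenomenon survives the quantum speedup.

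In this work we show that it does. Let $Q$ be the smallest number of queries that gives error $\eps$ with probability $1-\delta$ for every $X$ with $\Sigma\preceq\sigma^2I$. For $\delta\le1/4$ and $\eps\le c\sigma$ we prove
\begin{equation}\label{eq:main}
c\,\Big(d+\log\frac1\delta\Big)\frac\sigma\eps\;\le\;Q\;\le\;C\,\Big(d+\log\frac1\delta\Big)\frac\sigma\eps\,\log(d+1).
\end{equation}
On this class the upper bound is never worse than that of \citet{Tan25}, and it is better by a factor of order $d/\log d$ once $\delta\le e^{-d}$. We do not remove the factor $\log(d+1)$. Our results concern the number of queries, and we make no claim about the number of other gates.

The difficulty is that outliers cannot be recognized one at a time. A classical estimator finds them by comparing the points of its sample with each other. In the quantum estimators above, almost all of the samples that influence the answer are never observed. We therefore keep a whole sample in superposition, and let it influence the answer only through its mean after outlier removal. This sample is far too small to estimate $\mu$ by itself. What matters is that the bias of its filtered mean is as small as the final accuracy; the coherent evolution then averages out its fluctuations.

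Several ingredients are borrowed. Reading a vector from a linear phase is due to \citet{Jor05} and \citet{GAW19}, and was brought to mean estimation by \citet{CHJ22}. For the bounded part of $X$ we use the operator of \citet{KO23}, whose principal eigenvector was studied by \citet{Tan25}. Deleting points until the empirical covariance is bounded comes from robust statistics \citep{DKKLMS16}, and its link with \eqref{eq:LM} is developed by \citet{DKP20}. Quantum walks on stored samples go back to \citet{Amb07}, and we take the square root of a generator as in \citet{SB13}. Complex time is a familiar tool in adiabatic theory with a gap \citep{JP91}, while the gapless theorem of \citet{AE99} comes without a rate. The main new steps are Theorems~\ref{thm:filter} and~\ref{thm:switch} below.

The paper is organized as follows. Section~\ref{sec:2} describes the model and reduces high confidence to a bound on a holomorphic function. Section~\ref{sec:3} constructs estimators for the bounded part and for the tail of $X$. Section~\ref{sec:4} combines them to prove \eqref{eq:main} and two extensions, and Section~\ref{sec:5} discusses what remains open. All proofs are in the appendix.

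\section{Quantum estimation of a mean vector}\label{sec:2}

We first fix the model and recall the results that we use. We then give a criterion for exponentially small failure probability, and explain why heavy tails make it hard to meet.

\subsection{The query model}\label{sec:model}

Let $\Omega$ be a finite set and $X:\Omega\to\RR^d$ a known function. The input is an unknown unitary $U$ on $\CC^\Omega$. The state $\psi=U|0\rangle$ defines the distribution $\PP(\omega)=|\psi_\omega|^2$, under which $X$ has mean $\mu$ and covariance $\Sigma$. A query is one controlled application of $U$ or $U^\dagger$. Operations that do not depend on $U$ are free. This is the model of \citet{KO23}: if the sampler leaves garbage, or if $X$ is computed by a second oracle, we include those registers in $\Omega$.

We write $c,C$ for positive absolute constants that may change from line to line, and $k=\log(1/\delta)$ with $\delta\le1/4$. For $z,x\in\CC^d$, $z\cdot x=\sum_iz_ix_i$ is bilinear. A unitary is a block-encoding of $H/\alpha$ if $H/\alpha$ is its block in which the ancillas start and end in $|0\rangle$. We use the following results.
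\begin{itemize}
\item[(a)] \citep{LM19} For $N\ge C\log(2/\delta)$, an estimator that does not know $\Sigma$ attains \eqref{eq:LM} from $N$ independent samples.
\item[(b)] \citep[Theorem 1]{CGWZ26} Let $H(t)$ be Hermitian and Lipschitz on an interval of length $\tau$. Given a block-encoding of $H(t)/\alpha$ controlled on $t$, the propagator of $H$ can be implemented to error $\eps$ in operator norm with $O\{\alpha\tau+\log(1/\eps)\}$ calls. For constant $H$ this is due to \citet{LC19}.
\item[(c)] Let $W$ be a real function on $\Omega$. With $O(nk)$ queries one can estimate $\EE W$ to error $\mathrm{sd}(W)/n$ \citep{KO23}. With $O(k/\sqrt p)$ queries one can find $q$ such that $\PP(W>q)\le p$ and $\PP(W\ge q)\ge cp$ \citep{Ham21}. Each succeeds with probability $1-\delta$. These two results are needed only in Theorem~\ref{thm:ext}(ii).
\end{itemize}

\subsection{From holomorphic states to confidence bounds}

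Suppose we can multiply a wave function in $u\in\RR^d$, called the probe, by $e^{-iAu\cdot\nu}$. Measuring its frequency then reveals $\nu$. Our circuits will not produce this phase exactly, and they will leave other registers entangled with $u$. The first theorem says that both defects are harmless if the state extends to complex $u$ with controlled growth.

\begin{thm}\label{thm:probe}
Let $r,A>0$ and $\ell\ge d$, and let $\nu\in\RR^d$ have norm at most a known number. Let $\Psi$ be a holomorphic map from $\{z\in\CC^d:\|z\|<r\}$ to a finite-dimensional Hilbert space, with $\|\Psi(z)\|\le e^{\ell}$ everywhere and $\|\Psi(u)\|=1$ for real $u$. Both $\nu$ and $\Psi$ may depend on $U$. Suppose that for each real $u$ with $\|u\|\le r/2$, a circuit with $q$ queries prepares $e^{-iAu\cdot\nu}\Psi(u)$ to error $e^{-10d}$ in norm. Then $O(q)$ queries give an estimate $\hat\nu$ with
\[
\PP\{\|\hat\nu-\nu\|>400\,\ell/(rA)\}\le e^{-4d}.
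\]
\end{thm}

\begin{rem}
The state $\Psi(u)$ may vary a great deal with $u$. Growth as large as $e^{O(d)}$ costs only a constant factor in the error.
\end{rem}

\subsection{Loss of confidence due to heavy tails}

This subsection is heuristic and is not used in the proofs. To reach accuracy $1/M$ we want $A\asymp dM$. The natural approach clips $u\cdot X$ at level $M$ before encoding its mean in a phase, and clipping is not holomorphic. Consider a cluster of probability $(LM)^{-2}$ at distance $LM$ along the first coordinate, where $L$ is large. It is compatible with $\Sigma\preceq I$, and its contribution to the mean is negligible. Yet it adds to the phase a bounded function of $Lu_1$ with amplitude $d/L^2$. About $d/L$ frequency shifts of size $L$ spoil the estimate, and up to logarithms this has probability $e^{-d/L}$, not $e^{-d}$. Truncating $\|X\|$ does not help, because ordinary points can have norm $\sqrt d\gg LM$. We need to remove outliers by a rule that does not depend on $u$.

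\section{Estimators for the bounded part and the tail}\label{sec:3}

\subsection{Problem setup}

After centering and scaling we will be in the following situation.

\begin{assumption}\label{as:1}
The function $Y:\Omega\to\RR^d$ is known, $\EE YY^\top\preceq I$, and $M\ge1$.
\end{assumption}

The goal is to estimate $\EE Y$ to accuracy $C/M$. By Cauchy--Schwarz, the points with $\|Y\|>M\sqrt d$ contribute at most $1/M$ to the mean, so we discard them. What remains is the bounded part $Y\one\{\|Y\|\le M\}$ and the tail
\[
\Gamma=\{\omega:M<\|Y(\omega)\|\le M\sqrt d\},\qquad \nu=\EE(Y\one_\Gamma).
\]
For each part, we show how to turn an estimate of accuracy $K/M$ into one of accuracy $C/M$, where $C$ does not depend on $K$.

\subsection{The bounded part}

Bounded vectors need no clipping. After subtracting the preliminary estimate, the following theorem applies.

\begin{thm}\label{thm:bounded}
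Let $K,M\ge1$. Suppose that $\|Y(\omega)\|\le KM$ for all $\omega$, that $\EE YY^\top\preceq KI$, and that $\|\EE Y\|\le K/M$. Then $O_K(dM)$ queries estimate $\EE Y$ to error $1/M$ with probability at least $1-e^{-4d}$.
\end{thm}

\subsection{A filtered sample in superposition}\label{sec:filter}

Put $\theta=6\log(d+1)$, $J=\lfloor\log_2\min(M,\sqrt d)\rfloor$ and $R_j=2^{-j}M\sqrt d$. Divide $\Gamma$ into the shells $\Gamma_j=\Gamma\cap\{R_{j+1}<\|Y\|\le R_j\}$ for $0\le j<J$ and $\Gamma_J=\Gamma\cap\{\|Y\|\le R_J\}$. For $\omega\in\Gamma_j$ define
\[
\Lambda(\omega)=\Lambda_j=\theta\,2^{j/2}R_j^2,\qquad \alpha_\omega=\sqrt{\Lambda(\omega)}\,\psi_\omega .
\]
Since $\max(M,\sqrt d)\le R_J<2\max(M,\sqrt d)$ and $\EE\|Y\|^2\le d$, we have
\begin{equation}\label{eq:shell}
\PP(\Gamma_j)\le\frac{4d}{R_j^2},\qquad \Lambda_j\ge\Lambda_J\ge\theta\max(d,M^2),\qquad \sum_{j=0}^J\frac1{\Lambda_j}\le\frac1{2M^2}.
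\end{equation}

A sample is a finite multiset $S$ of points of $\Gamma$, with multiplicities $S_\omega$. Sums over $S$ count multiplicity. Each point has weight $1/\Lambda(\omega)$, and we write $P_Sh=\sum_{\omega\in S}h(\omega)/\Lambda(\omega)$. If the $S_\omega$ are independent Poisson variables with means $|\alpha_\omega|^2$, then $P_Sh$ is unbiased for $\EE(h\one_\Gamma)$. Our filter keeps a submultiset $T(S)\subseteq S$ of largest total weight subject to
\[
P_{T(S)}(YY^\top)\preceq50I,
\]
with ties broken in a fixed way. The filtered mean and the removed weight are
\[
f(S)=P_{T(S)}Y,\qquad \eta(S)=P_{S\setminus T(S)}1 .
\]
Neither function depends on $U$.

Quantum states of the sample are square-summable functions $\phi(S)$. We identify a function of $S$ with the operator of multiplication by it. Let $(a_\omega\phi)(S)=\sqrt{S_\omega+1}\,\phi(S+\omega)$ be the annihilation operators, and put
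\[
b_\omega=a_\omega-\alpha_\omega,\qquad L=\sum_{\omega\in\Gamma}\frac{b_\omega^\dagger b_\omega}{\Lambda(\omega)} .
\]
The kernel of $L$ is spanned by the coherent state, which is proportional to $\prod_\omega\alpha_\omega^{S_\omega}/\sqrt{S_\omega!}$ and encodes the Poisson sample. Thus $L$ measures how far a state is from that of an honest sample. Our next theorem bounds the error of the filter by this distance.

\begin{thm}\label{thm:filter}
Under Assumption~\ref{as:1}, for every finitely supported $\phi$ and every unit vector $v\in\RR^d$,
\begin{align}
\ip\phi{\eta\phi}&\le\ip\phi{(2L+M^{-2})\phi},\label{eq:eta}\\
\|v\cdot(f-\nu)\,\phi\|^2&\le C\ip\phi{(L+M^{-2})\phi}.\label{eq:mean}
\end{align}
\end{thm}

\begin{rem}
These inequalities hold for all states, including those reached only with exponentially small probability. The unfiltered mean $P_SY$ does not satisfy \eqref{eq:mean}, because a small cluster of aligned points can move it too far.
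\end{rem}

\subsection{Slow coupling to the probe}

We will turn on a coupling between $f$ and the probe while a square root $D$ of $L$ keeps the sample near the coherent state. The spectral gap of $D$ is too small to be useful. Instead we use the fact that, by Theorem~\ref{thm:filter}, the coupling is bounded relative to $D$. The following general statement exploits this. The operator $V$ in it need not be Hermitian, and $D$ may have both signs.

\begin{thm}\label{thm:switch}
On a finite-dimensional Hilbert space, let $D$ be Hermitian and let $\zeta$ be a unit vector with $D\zeta=0$. Let $\gamma,\lambda>0$ and $N=|D|/8+\gamma I$. Suppose that
\begin{equation}\label{eq:relative}
|\ip{\phi'}{V\phi}|\le\|N^{1/2}\phi'\|\,\|N^{1/2}\phi\|\qquad\text{for all }\phi,\phi'.
\end{equation}
Put $\beta(t)=\exp\{-\cosh(t/\lambda)\}$, and let $\Psi$ solve $i\Psi'=(D+\beta V)\Psi$ with $\Psi(-\infty)=\zeta$. Then $\Psi(0)$ depends holomorphically on $V$, and $\|\Psi(0)\|\le2e^{3\gamma\lambda}$.
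\end{thm}

\begin{rem}
The bound does not involve $\|V\|$. The pulse $\beta$ is bounded in a strip of width of order $\lambda$, and it falls below $e^{-Cd}$ within time $O\{\lambda\log(d+1)\}$. This is how much of it we have to simulate.
\end{rem}

Theorems~\ref{thm:probe}, \ref{thm:filter} and~\ref{thm:switch} together give the estimator for the tail.

\begin{thm}\label{thm:tail}
There is an absolute constant $C_2$ with the following property. Under Assumption~\ref{as:1}, let $K\ge1$ and suppose we know $\nu_0$ with $\|\nu_0-\nu\|\le K/M$. Then $O_K\{dM\log(d+1)\}$ queries estimate $\nu$ to error $C_2/M$ with probability at least $1-e^{-4d}$.
\end{thm}

\section{Additive confidence bounds}\label{sec:4}

\subsection{Bounded covariance}

We obtain the preliminary estimates required in Section~\ref{sec:3} by calling the whole estimator recursively at a coarser accuracy. This gives our main result.

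\begin{thm}\label{thm:main}
Let $0<\eps\le\sigma$ and $0<\delta\le1/4$. There is an estimator that makes at most
\[
C\,\Big(d+\log\frac1\delta\Big)\frac\sigma\eps\,\log(d+1)
\]
queries and satisfies $\PP(\|\hat\mu-\mu\|\le\eps)\ge1-\delta$ whenever $\Sigma\preceq\sigma^2I$.
\end{thm}

\begin{thm}\label{thm:lower}
Let $0<\eps\le c\sigma$ and $0<\delta\le1/4$. An estimator that has the guarantee of Theorem~\ref{thm:main} for every $\Omega$ and $X$ makes at least $c\{d+\log(1/\delta)\}\sigma/\eps$ queries in the worst case.
\end{thm}

\begin{rem}
We claim no novelty for Theorem~\ref{thm:lower}. Its first term is the lower bound of \citet{CHJ22}, and its second follows the small-error argument of \citet{BCWZ99}. We include a short proof in order to have hard instances with $\Sigma\preceq\sigma^2I$.
\end{rem}

\subsection{Anisotropic and unknown covariance}

At the cost of a second logarithm, the estimator can use the shape of a known covariance bound, or do without any bound.

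\begin{thm}\label{thm:ext}
Let $0<\delta\le1/4$ and $n\ge C\{d+\log(1/\delta)\}\log^2(d+1)$. Each of the following bounds is attained with probability at least $1-\delta$ by an estimator that makes $n$ queries.
\begin{enumerate}
\item[(i)] If $\Sigma\preceq\Sigma_0$ for a known matrix $\Sigma_0$, then
\[
\|\hat\mu-\mu\|\le C\log^2(d+1)\,\frac{\tr\Sigma_0^{1/2}+\|\Sigma_0\|^{1/2}\log(1/\delta)}{n}.
\]
\item[(ii)] If nothing is known about $\Sigma$, then
\[
\|\hat\mu-\mu\|\le C\log^2(d+1)\,\|\Sigma\|^{1/2}\,\frac{d+\log(1/\delta)}{n}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Part (i) is the quantum counterpart of \eqref{eq:LM}. Note that $\tr\Sigma_0^{1/2}\le\sqrt{d\tr\Sigma_0}$. Let $s_1\ge\dots\ge s_d$ be the eigenvalues of $\Sigma_0^{1/2}$. Theorem~\ref{thm:lower}, applied in the span of the first $j$ eigenvectors, shows that error $cs_j(j+k)/n$ is unavoidable. Since $\max_jjs_j\ge\tr\Sigma_0^{1/2}/(1+\log d)$, part (i) is optimal up to a factor of order $\log^3(d+1)$.
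\end{rem}

\section{Discussions}\label{sec:5}

Up to one logarithm of the dimension, the quadratic quantum speedup in $1/\eps$ is compatible with an additive cost of confidence. Repeating an estimator of constant confidence does not show this. In our construction the confidence comes from a single long coherent run, in which the probe sees the sample only after it has been filtered.

Three questions remain. First, we do not know whether the factor $\log(d+1)$ in \eqref{eq:main} is necessary. It enters through the oversampling factor $\theta$ and, separately, through the length of the pulse $\beta$. Second, our filter is defined by a combinatorial optimization, and a gate-efficient version would play the role that \citet{Hop20} plays classically. Third, Theorem~\ref{thm:ext}(ii) adapts to $\|\Sigma\|$ but not to the rest of the spectrum. When $\Sigma$ is unknown, $\tr\Sigma\ll d\|\Sigma\|$ and $\delta$ is moderate, the bound of \citet{Tan25} can still be the better one.

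\appendix
\section{Proofs}

We prove the theorems in the order in which they were stated. Every procedure is run with its stated query budget, whether or not its hypotheses hold.

\begin{proof}[{\bf Proof of Theorem \ref{thm:probe}}]
Put $m=\lceil16\ell\rceil$, $b^2=200\ell$ and $w=r/(2b)$. Prepare the probe in the state $g(u)=(\pi w^2)^{-d/4}e^{-\|u\|^2/(2w^2)}$. For $\|u\|\le r/2$, run the given circuit at the nearest point of a fine finite grid in this ball, controlled on that point. By Cauchy's estimate, $e^{-iAu\cdot\nu}\Psi(u)$ has a known Lipschitz constant on the ball, so the grid can be chosen to add error at most $e^{-10d}$. Padding the circuits to a common pattern of queries costs a constant factor. Finally, measure the frequency $\xi$ of the probe and return $\hat\nu=-\xi/A$. Before this measurement the probe stays in a fixed finite-dimensional space, spanned by the restrictions of $g$ to the grid cells and to the outside of the ball.

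The homogeneous part of degree $j$ in the Taylor series of $\Psi$ has norm at most $e^\ell(\|z\|/r)^j$. Hence the Taylor polynomial $\Pi$ of degree $m$ satisfies $\|\Pi(u)-\Psi(u)\|\le e^\ell2^{-m}\le e^{-10d}$ for $\|u\|\le r/2$. In the variable $x=u/w$, the function $F=g\Pi$ is a combination, with vector coefficients, of the orthonormal Hermite functions $h_{\mathbf n}$ with $|\mathbf n|\le m$. Mehler's formula gives
\[
\sum_{|\mathbf n|\le m}h_{\mathbf n}(x)^2\le2^m\sum_{\mathbf n}2^{-|\mathbf n|}h_{\mathbf n}(x)^2=2^m(3\pi/4)^{-d/2}e^{-\|x\|^2/3}.
\]
By Cauchy--Schwarz, the fraction of $\|F\|_2^2$ in the region $\|x\|>b$ is at most $2^m8^{d/2}e^{-b^2/6}\le e^{-20d}$. The same bound holds for $g$. It also holds for the Fourier transform of $F$, since the $h_{\mathbf n}$ are eigenfunctions of that transform.

The region $\|x\|>b$ is $\|u\|>r/2$. It follows that $\|F\|_2\le2$, and that the actual state is within $6e^{-10d}$ of $e^{-iAu\cdot\nu}F(u)$. Therefore $\PP(\|\xi+A\nu\|>b/w)\le(8e^{-10d})^2\le e^{-4d}$. Since $b/w=400\ell/r$, the proof is complete.
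\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:bounded}}]
Let $r>0$ be small enough, depending only on $K$. For $\|z\|<r$ put $y=z\cdot Y$. Then $|y|\le KMr$, $\EE|y|^2\le Kr^2$ and $|\EE y|\le Kr/M$. Write $y_s=(y-s)/(1+sy)$, so that
\[
\EE y_s=\EE y-s-s\,\EE\frac{y^2-sy}{1+sy}.
\]
On the disc $|s|\le2Kr/M$ we have $|sy|\le1/2$, and the last expectation has modulus at most $6K^2r^2$. By Rouch\'e's theorem, $\EE y_s$ has exactly one zero $s(z)$ in this disc. It is holomorphic in $z$ and real for real $z$. Using $|\arctan s-s|\le|s|^3$, we obtain
\begin{equation}\label{eq:arctan}
|\arctan s(z)-z\cdot\EE Y|\le20K^3r^3/M .
\end{equation}

Now let $z=u$ be real. The operator of \citet{KO23} is $G=(2\psi\psi^\dagger-I)O$, where $O$ multiplies by $e^{2i\arctan y}$. It costs two queries. Suppose that $G\phi=e^{i\alpha}\phi$ and that $s=\tan(\alpha/2)$ satisfies $|s|<1/(KMr)$. The eigenvalue equation is equivalent to
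\[
O\phi=\ip\psi{O\phi}\,(1+iy_s)\psi ,
\]
which has a nonzero solution exactly when $\EE y_s=0$. On this interval $\EE y_s$ is strictly decreasing in $s$. So $G$ has one simple eigenvalue there, which we call good, with phase $\alpha=2\arctan s(u)$ and $|\alpha|\le4Kr/M$. All other eigenphases have modulus at least $2\arctan(1/M)\ge1/M$. Since $\ip\psi{G\phi}=\ip\psi{O\phi}$, the squared overlap of $\psi$ with the normalized good eigenvector is $1/(1+\EE y_s^2)\ge0.99$.

Let $m=\lceil32M\rceil$. To test a register, apply $G^j$ to it controlled on a uniform superposition of $0\le j<m$, and check whether that superposition is unchanged. An eigenvector of phase $\alpha'$ passes with probability $|m^{-1}\sum_je^{ij\alpha'}|^2$. This is at least $0.99$ for the good eigenvector and at most $0.01$ for the others.

We amplify by backtracking, as in \citet{FRPU94}. Keep an active register and a counter that starts at zero. In each round, if the counter is zero, replace the active register by a fresh copy of $\psi$. Then test it. Raise the counter if it passes, and otherwise lower the counter unless it is zero. The tests commute with $G$, so each fresh copy may be regarded as a random eigenvector. Give the counter a plus sign if the active eigenvector is good and a minus sign otherwise. In each round this signed counter rises by one with conditional probability at least $0.98$, and it never falls by more than one. By Azuma's inequality it is positive after $Cd$ rounds, except with probability $e^{-24d}$.

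Let $W$ perform these rounds coherently, with $O(dM)$ queries. With $G$ acting on the active register, $W^\dagger G^{-t}W|0\rangle$ is within $2e^{-12d}$ of $e^{-2it\arctan s(u)}|0\rangle$. Take $t=\lceil dM/(40K^3r^3)\rceil$, $A=2t$ and
\[
\Psi(z)=\exp[-iA\{\arctan s(z)-z\cdot\EE Y\}]\,|0\rangle .
\]
By \eqref{eq:arctan}, Theorem~\ref{thm:probe} applies with $\ell=2d$. The error is at most $16000K^3r^2/M\le1/M$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:filter}}]
\textit{\underline{Proof of \eqref{eq:eta}.}} The filter is optimal, so it suffices to construct one admissible submultiset, and the construction may depend on $\PP$. Fix a shell $j$. For $\omega\in\Gamma_j$ let
\[
G_j=\EE(YY^\top\one_{\Gamma_j})+2^{-j/2}I,\qquad x_\omega=(\theta/\Lambda_j)^{1/2}G_j^{-1/2}Y(\omega).
\]
We have $2^{-j/2}I\preceq G_j\preceq2I$, $2^{j/2}\le d^{1/4}$ and $R_j^2/(4d)\le\|Y(\omega)\|^2\le R_j^2$. Hence
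\begin{equation}\label{eq:x}
\frac1{8d^{5/4}}\le\|x_\omega\|^2\le1,\qquad\sum_{\omega\in\Gamma_j}|\alpha_\omega|^2x_\omega x_\omega^\top\preceq\theta I .
\end{equation}
Let $S_j$ be the part of $S$ in $\Gamma_j$ and write $A_T=\sum_{\omega\in T}x_\omega x_\omega^\top$. Using the trace exponential potential of \citet{AW02}, define
\[
Z(S)=\min_{T\subseteq S_j}\big\{|S_j\setminus T|+\tr\exp(A_T-10\theta I)\big\}.
\]
Adding a point raises $Z$ by an amount in $[0,1]$, because the point may be left out of $T$ and the potential is monotone. Let $T$ be a minimizer for $S$ and put $W=\exp(A_T-10\theta I)$. For $\|x\|\le1$ we have $e^{xx^\top}\preceq I+(e-1)xx^\top$ and $e^{-xx^\top}\preceq I-(1-e^{-1})xx^\top$. The Golden--Thompson inequality therefore gives
\begin{align*}
Z(S+\omega)-Z(S)&\le(e-1)\,x_\omega^\top Wx_\omega&&(\omega\in\Gamma_j),\\
Z(S)-Z(S-\omega)&\ge(1-e^{-1})\,x_\omega^\top Wx_\omega&&(\omega\in T).
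\end{align*}
Also $Z(S)-Z(S-\omega)=1$ for $\omega\in S_j\setminus T$.

For complex $p,q$ and any $\varrho>0$ we have $|p-q|^2\ge(1-\varrho^{-1})|p|^2-(\varrho-1)|q|^2$. Apply this to $(b_\omega\phi)(S)=\sqrt{S_\omega+1}\,\phi(S+\omega)-\alpha_\omega\phi(S)$ with $\varrho=e^{Z(S+\omega)-Z(S)}$, and sum over $S$ and $\omega$. This gives
\[
\sum_{\omega\in\Gamma_j}\|b_\omega\phi\|^2\ge\sum_S|\phi(S)|^2\Delta(S),
\]
where
\[
\Delta(S)=\sum_{\omega\in S_j}\big\{1-e^{Z(S-\omega)-Z(S)}\big\}-\sum_{\omega\in\Gamma_j}|\alpha_\omega|^2\big\{e^{Z(S+\omega)-Z(S)}-1\big\}.
\]
On $[0,1]$ we have $1-e^{-t}\ge(1-e^{-1})t$ and $e^t-1\le(e-1)t$. Together with \eqref{eq:x}, this yields
\[
\Delta(S)\ge\tfrac12|S_j\setminus T|+\tr\{(0.39A_T-3\theta I)W\}.
\]

An eigenvalue $t$ of $A_T$ contributes $(0.39t-3\theta)e^{t-10\theta}$ to the trace. This is negative only if $t<8\theta$, so the negative contributions total at least $-3\theta de^{-2\theta}\ge-1$. If $t=\|A_T\|>11\theta$, then this eigenvalue contributes at least $0.11te^\theta\ge4d^{9/4}t\ge|T|/2$. Here we used $e^\theta\ge64d^3$ and, from \eqref{eq:x}, $|T|\le8d^{5/4}\tr A_T$. Set $T_j=T$ if $\|A_T\|\le11\theta$ and $T_j=\emptyset$ otherwise. In both cases
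\[
|S_j\setminus T_j|\le2\Delta(S)+2,\qquad P_{T_j}(YY^\top)\preceq11G_j .
\]
Since $11\sum_jG_j\preceq50I$, the union of the $T_j$ is admissible. Hence $\eta(S)\le\sum_j|S_j\setminus T_j|/\Lambda_j$, and \eqref{eq:eta} follows from \eqref{eq:shell}.

\medskip
\textit{\underline{Proof of \eqref{eq:mean}.}} Let $y=(v\cdot Y)\one_\Gamma$ and $H=L+M^{-2}$. For $s\in\{2^i/M:i\ge0\}$, let $h_s$ be $sy$ clipped to $[-1,1]$, and put $E_s(S)=P_Sh_s-\EE h_s$. Substituting $a_\omega=b_\omega+\alpha_\omega$ in $S_\omega=a_\omega^\dagger a_\omega$ gives
\[
E_s=\sum_\omega\frac{h_s(\omega)}{\Lambda(\omega)}b_\omega^\dagger b_\omega+B_s+B_s^\dagger,\qquad B_s=\sum_\omega\frac{h_s(\omega)\bar\alpha_\omega}{\Lambda(\omega)}b_\omega .
\]
The $b_\omega$ are unitarily equivalent to the $a_\omega$ by a displacement. In their number basis both $L$ and the first sum are diagonal, and that sum is dominated in modulus by $L$. Since $\EE h_s^2\le s^2$, Cauchy--Schwarz gives $\|B_s\phi\|\le s\|L^{1/2}\phi\|$. Also $[B_s,B_s^\dagger]=\EE(h_s^2/\Lambda)\le s^2M^{-2}$. Therefore
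\[
\|E_s\phi\|\le\|H\phi\|+2s\|H^{1/2}\phi\| ,
\]
and $E_s$ changes the eigenvalue of $H$ by at most $M^{-2}$.

Decompose $\phi=\sum_q\phi_q$ over $q\in\{4^i/M^2:i\ge0\}$, where $\phi_q$ is the spectral component with $q/4<H\le q$. For $q\le s^2$, two applications of the last bound give $\|E_s^2\phi_q\|\le15s^2q\|\phi_q\|$. Let $I_s$ be the indicator of $\{|E_s|\ge s^2\}$. Then $\|I_s\phi_q\|\le15qs^{-2}\|\phi_q\|$ for $q\le s^2$, and $\|I_s\phi_q\|\le\|\phi_q\|$ always. Hence
\[
s\|I_s\phi\|\le15\sum_q\min\Big(\frac{\sqrt q}s,\frac s{\sqrt q}\Big)\sqrt q\,\|\phi_q\| .
\]
The kernel is summable over the dyadic ratios $s/\sqrt q$, so Young's convolution inequality gives
\begin{equation}\label{eq:levels}
\sum_ss^2\|I_s\phi\|^2\le C\sum_qq\|\phi_q\|^2\le C\ip\phi{H\phi}.
\end{equation}

For a given $S$, let $s_*$ be the smallest $s$ with $s^2\ge\eta(S)$ and $|E_s(S)|<s^2$. It exists because $E_s(S)$ is bounded in $s$. Either $s_*=1/M$ or $s_*/2$ violates one of the two conditions, so
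\[
s_*^2\le M^{-2}+4\eta+4\sum_ss^2I_s .
\]
Since $|sy-h_s|\le s^2y^2$, $P_{T(S)}y^2\le50$ and $|h_s|\le1$, we have
\[
|s\,v\cdot f-P_Sh_s|\le50s^2+\eta,\qquad|\EE h_s-s\,v\cdot\nu|\le s^2 .
\]
Taking $s=s_*$ gives $|v\cdot(f-\nu)|\le53s_*$. Now \eqref{eq:mean} follows from \eqref{eq:eta} and \eqref{eq:levels}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:switch}}]
For $|y|\le\lambda$ we have
\[
|\beta(x+iy)|\le\bar\beta(x):=\exp\{-\cos(1)\cosh(x/\lambda)\}\le1 .
\]
The bound $\cosh t\ge1+t^2/2$ gives $\int_\RR\bar\beta\le2\lambda$. The solution satisfies
\[
\Psi(t)=\zeta-i\int_0^\infty e^{-isD}\beta(t-s)V\Psi(t-s)\,ds .
\]
We iterate this equation for complex $t$ with $|\mathrm{Im}\,t|\le\lambda$, keeping $s$ real. The $m$th term has norm at most $(2\lambda\|V\|)^m/m!$. So $\Psi$ is holomorphic in $t$ and in $V$, solves the differential equation in the strip, and tends to $\zeta$ uniformly as $\mathrm{Re}\,t\to-\infty$.

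Let $\rho(x)=\lambda-\frac14\int_{-\infty}^x\bar\beta$, which lies in $[\lambda/2,\lambda]$. With $\Psi=\Psi(x+iy)$, define
\[
\mathcal E(x)=\int_{-\rho(x)}^{\rho(x)}\|\Psi\|^2dy,\qquad\mathcal F(x)=\int_{-\rho(x)}^{\rho(x)}\ip\Psi{|D|\Psi}dy,\qquad\mathcal B(x)=\sum_\pm\|\Psi(x\pm i\rho(x))\|^2 .
\]
Since $D$ is Hermitian, \eqref{eq:relative} gives $\partial_x\|\Psi\|^2\le2\bar\beta\ip\Psi{N\Psi}$. Hence
\begin{equation}\label{eq:energy}
\mathcal E'\le\bar\beta\,\big(\mathcal F/4+2\gamma\mathcal E-\mathcal B/4\big).
\end{equation}

Let $\Xi$ be the sign of $D$, taken to be $1$ on its kernel. It is unitary and commutes with $N$. Holomorphy gives $\partial_y\Psi=i\Psi'=(D+\beta V)\Psi$, so by \eqref{eq:relative},
\[
\partial_y\ip\Psi{\Xi\Psi}\ge2\ip\Psi{|D|\Psi}-2\ip\Psi{N\Psi}\ge\ip\Psi{|D|\Psi}-2\gamma\|\Psi\|^2 .
\]
Integrating in $y$ gives $\mathcal B\ge\mathcal F-2\gamma\mathcal E$. Then \eqref{eq:energy} becomes $\mathcal E'\le\frac52\gamma\bar\beta\mathcal E$. As $\mathcal E(-\infty)=2\lambda$, we get $\mathcal E\le2\lambda e^{5\gamma\lambda}$. Finally, $\|\Psi\|^2$ is subharmonic. Averaging it over the disc $|t|\le\lambda/2$ gives $\|\Psi(0)\|^2\le(8/\pi)e^{5\gamma\lambda}$.
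\end{proof}

For Theorem~\ref{thm:tail} we restrict to the finite set $\cS=\{S:P_S1\le9\}$. Let $\cH_0=\ell^2(\cS)$ and $\cH_1=\ell^2\{(S,\omega):\omega\in\Gamma,\ S+\omega\in\cS\}$. Define $B:\cH_0\to\cH_1$, and $D$ on $\cH_0\oplus\cH_1$, by
\begin{equation}\label{eq:B}
(B\phi)(S,\omega)=\sqrt{\frac{S_\omega+1}{\Lambda(\omega)}}\,\phi(S+\omega)-\psi_\omega\phi(S),\qquad D=\begin{pmatrix}0&B^\dagger\\B&-I/M\end{pmatrix}.
\end{equation}
The first term of $B$ does not depend on $U$ and has norm at most $3$. The second appends a copy of $\psi$ and projects onto $\cH_1$, so it is block-encoded by one query. Hence $D/C$ has a block-encoding with $O(1)$ queries. Let $\zeta\in\cH_0$ be the normalized restriction of the coherent state to $\cS$. Then $B\zeta=0$, and so $D\zeta=0$.

\begin{lem}\label{lem:form}
Let $F$ be the $\RR^d$-valued diagonal operator that equals $f$ on $\cH_0$ and $\nu_0$ on $\cH_1$, where $\|\nu_0-\nu\|\le K/M$. There is an absolute constant $C_1\ge1$ such that, for all unit $v\in\RR^d$,
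\[
\pm\,v\cdot(F-\nu)\preceq(4C_1+3K)|D|+2C_1/M,\qquad\|v\cdot(F-\nu)\zeta\|\le C_1/M .
\]
\end{lem}

\begin{proof}[{\bf Proof of Lemma \ref{lem:form}}]
Let $\phi\in\cH_0$ and $\chi(S)=\min\{1,\max(0,7-P_S1)\}$. Adding a point changes $\chi$ by at most $1/M$. From
\[
(B\chi\phi)(S,\omega)=\chi(S+\omega)(B\phi)(S,\omega)+\{\chi(S+\omega)-\chi(S)\}\psi_\omega\phi(S)
\]
we get $\|B\chi\phi\|\le\|B\phi\|+\|\phi\|/M$. The same holds with $1-\chi$ in place of $\chi$.

The function $\chi\phi$ is supported where $P_S1<7$, so $\ip{\chi\phi}{L\chi\phi}=\|B\chi\phi\|^2$ and \eqref{eq:mean} applies to it. The function $\phi'=(1-\chi)\phi$ is supported where $P_S1\ge6$. Comparing the two terms of $B$ gives $\|B\phi'\|\ge(\sqrt6-1)\|\phi'\|\ge\|\phi'\|$. Moreover, $|v\cdot(f-\nu)|\le\sqrt{9\cdot50}+1$ on $\cS$. Adding the bounds for the two pieces, and writing $|B|=(B^\dagger B)^{1/2}$, we find
\[
\|v\cdot(f-\nu)\phi\|\le C_1\|(|B|+1/M)\phi\| .
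\]
With $\phi=\zeta$ this is the second claim. Operator monotonicity of the square root also gives $\pm v\cdot(f-\nu)\preceq C_1(|B|+1/M)$ on $\cH_0$.

Put $m=1/M$. On the two-dimensional block of $D$ that belongs to a singular value $b$ of $B$,
\[
|D|=\frac1{\sqrt{m^2+4b^2}}\begin{pmatrix}2b^2&-bm\\-bm&2b^2+m^2\end{pmatrix}\succeq\frac1{\sqrt{m^2+4b^2}}\begin{pmatrix}b^2/2&0\\0&2b^2+m^2/3\end{pmatrix}.
\]
The first diagonal entry on the right is at least $\max\{0,(b-m)/4\}$, and the second is at least $m/3$. The same bounds hold on the kernels of $B$ and $B^\dagger$. Thus $|B|\oplus0\preceq4|D|+m$ and $0\oplus mI\preceq3|D|$, which proves the first claim.
\end{proof}

\begin{lem}\label{lem:prep}
The state $\zeta$ can be prepared to error $e^{-12d}$ with $O\{dM\log(d+1)\}$ queries.
\end{lem}

\begin{proof}[{\bf Proof of Lemma \ref{lem:prep}}]
In the coherent state the $S_\omega$ are independent Poisson variables. Hence $\EE\exp(\Lambda_JP_S1)\le e^{(e-1)\Lambda_J}$ and $\PP(S\notin\cS)\le e^{-7\Lambda_J}\le e^{-28d}$. So it suffices to prepare the coherent state, which is a product over the shells.

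Its factor in shell $j$ is $e^{\mathcal A}|\emptyset\rangle$, where $\mathcal A=\sum_{\omega\in\Gamma_j}(\alpha_\omega a_\omega^\dagger-\bar\alpha_\omega a_\omega)$. By \eqref{eq:shell}, $\sum_{\omega\in\Gamma_j}|\alpha_\omega|^2\le n_j:=4\theta d2^{j/2}$. Let $P$ project onto samples with at most $m_j=\lceil21n_j\rceil$ points. For $0\le t\le1$, the number of points in $\phi_t=e^{t\mathcal A}|\emptyset\rangle$ is Poisson with mean at most $n_j$. Hence $\|(I-P)\phi_t\|\le e^{-m_j}$. Since $\|P\mathcal A(I-P)\|\le m_j+1$, Duhamel's formula shows that replacing $\mathcal A$ by $P\mathcal AP$ causes error at most $(m_j+2)e^{-m_j}$.

On the range of $P$, the map $\phi\otimes|\omega\rangle\mapsto\one_{\Gamma_j}(\omega)Pa_\omega^\dagger\phi$ does not depend on $U$ and has norm at most $\sqrt{m_j}$. Composing it with the preparation of $\psi$ gives a block-encoding of $iP\mathcal AP$ with normalization
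\[
O\big(\sqrt{\Lambda_jm_j}\big)=O(\theta dM2^{-j/2}).
\]
Apply result (b) of Section~\ref{sec:model} with error $e^{-20d-j}$. Summing over $j\le J$ gives $O(\theta dM)$ queries and total error at most $e^{-12d}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:tail}}]
Since $\|\nu\|\le1$, we may first project $\nu_0$ onto the unit ball. Set
\[
r=\frac1{16(4C_1+3K)},\qquad\gamma=\frac{4C_1r}M,\qquad\lambda=\frac d\gamma,\qquad\tau=\lambda\log(30d),\qquad A=\int_{-\tau}^0\beta\ge\frac\lambda5 .
\]
For real $u$ with $\|u\|\le r/2$, the circuit prepares $\zeta$ and evolves it under $D+\beta(t)\,u\cdot F$ for $-\tau\le t\le0$. The operator $u\cdot F$ is known and has norm at most $C$. By Lemma~\ref{lem:prep} and result (b) with error $e^{-12d}$, the circuit makes $O_K\{dM\log(d+1)\}$ queries.

For complex $z$ with $\|z\|<r$, put $V(z)=z\cdot(F-\nu)$. A Hermitian operator $V$ with $\pm V\preceq N'$ satisfies \eqref{eq:relative} with $N'$ in place of $N$. Applying this and Lemma~\ref{lem:form} to the real and imaginary parts of $z$ shows that $V(z)$ satisfies \eqref{eq:relative} with $N=|D|/8+\gamma I$. Let $\Psi_z(t)$ be the solution in Theorem~\ref{thm:switch}. Then $\Psi_z(0)$ is holomorphic in $z$ and $\|\Psi_z(0)\|\le2e^{3d}\le e^{4d}$.

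For real $u$ the evolution is unitary, so $\|\Psi_u(0)\|=1$. Since $D\zeta=0$, Duhamel's formula and Lemma~\ref{lem:form} give
\[
\|\Psi_u(-\tau)-\zeta\|\le\|V(u)\zeta\|\int_{-\infty}^{-\tau}\beta\le\gamma\lambda\,e^{-\cosh(\tau/\lambda)}\le e^{-14d}.
\]
The simulated Hamiltonian differs from $D+\beta V(u)$ by the scalar $\beta\,u\cdot\nu$. The circuit therefore prepares $e^{-iAu\cdot\nu}\Psi_u(0)$ to error $e^{-10d}$. Theorem~\ref{thm:probe} with $\ell=4d$ gives error at most $8000\gamma/r=32000C_1/M$, and this constant does not depend on $K$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
We may take $\sigma=1$. We use the majority rule of \citet{NY83}: from several estimates, return one that lies within $2\eps/3$ of more than half of them. If more than half are within $\eps/3$ of $\mu$, such an estimate exists and has error at most $\eps$.

Let $Q(\eps)$ be the number of queries needed for error $\eps$ and failure probability $e^{-4d}$, over all vectors with covariance at most $I$. By result (a), $Q(\eps)\le Cd$ for $\eps>1/12$. For $\eps\le1/12$, put $M=3\sqrt2(C_2+2)/\eps$ and proceed as follows.
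\begin{enumerate}
\item Obtain $\mu_0$ with $\|\mu_0-\mu\|\le12\eps$. Then $Y=(X-\mu_0)/\sqrt2$ satisfies Assumption~\ref{as:1}, and $\|\EE Y\|\le12\eps$.
\item The vector $Y\one_\Gamma$ has covariance at most $I$. Obtain $\nu_0$ with $\|\nu_0-\nu\|\le12\eps$.
\item Use Theorem~\ref{thm:tail} to obtain $\hat\nu$ with $\|\hat\nu-\nu\|\le C_2/M$.
\item Put $Y'=Y\one\{\|Y\|\le M\}+\hat\nu$, so that $\|\EE Y'-\EE Y\|\le(C_2+1)/M$. Use Theorem~\ref{thm:bounded} to obtain $\hat y$ with $\|\hat y-\EE Y'\|\le1/M$, and return $\mu_0+\sqrt2\,\hat y$.
\end{enumerate}
In steps 3 and 4 the hypotheses hold with an absolute constant $K$, because $\eps M$ is an absolute constant and $\|\hat\nu\|\le1+C_2$. Except with probability $4e^{-4d}$, the error is at most $\sqrt2(C_2+2)/M=\eps/3$. Three independent runs and the majority rule give error $\eps$, except with probability $48e^{-8d}\le e^{-4d}$. Hence
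\[
Q(\eps)\le6\,Q(12\eps)+Cd\log(d+1)/\eps ,
\]
and induction gives $Q(\eps)\le Cd\log(d+1)/\eps$ for all $\eps\le1$.

Finally, apply the majority rule to $m=\lceil k/d\rceil$ independent runs of accuracy $\eps/3$. The probability that at least half of them fail is at most $2^me^{-2dm}\le e^{-dm}\le\delta$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:lower}}]
Take $\sigma=1$, and let $n$ be the number of queries.

For the first term we use the adversary method of \citet{Amb02}. Let $\Omega=\{1,\dots,d\}\times\{\pm\}$ and $X(j,\pm)=\pm\sqrt d\,e_j$. For $b\in\{\pm1\}^d$, let $U_b$ prepare the uniform superposition and then rotate the $j$th plane by the angle $b_jt$, where $\sin2t=4\eps$. With the appropriate orientation, $\mu=4\eps b/\sqrt d$ and $\EE XX^\top=I$. An estimate with error $\eps$ has at most $d/16$ wrong signs. So for uniform $b$ and $j$, the estimator recovers $b_j$ with probability at least $11/16$.

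Let $\phi_b$ be the purified state of the algorithm, let $b^j$ be $b$ with its $j$th sign flipped, and put $\mathcal D=\EE_b\sum_j\|\phi_b-\phi_{b^j}\|^2$. Initially $\mathcal D=0$. At the end the average total variation distance between the outputs is at least $3/8$, so $\mathcal D\ge9d/64$. Only the rotations depend on $b$. If $P_j$ projects the query register onto the $j$th plane, one query increases $\mathcal D$ by at most $4t\,\EE_b\sum_j\|P_j\phi_b\|\|P_j\phi_{b^j}\|\le4t$. Therefore $n\ge cd/\eps$.

For the second term let $\Omega=\{0,1\}$ and $X(\omega)=\omega e_1/(4\eps)$, and let $U_t$ be the rotation by the angle $t$. Put $t_1=\arcsin(4\eps)$. For $|t|\le t_1$ we have $\Sigma\preceq I$ and $\mu_1=\sin^2t/(4\eps)$. The probability $q(t)$ that $\hat\mu_1\ge2\eps$ is at most $\delta$ for $|t|\le t_1/4$, and $q(t_1)\ge3/4$. It is a trigonometric polynomial of degree at most $2n$ with values in $[0,1]$, so $|q(t)|\le e^{2n|\mathrm{Im}\,t|}$ for complex $t$. Apply the two-constants theorem in the disc $|t|<2t_1$, slit along $[-t_1/4,t_1/4]$. This gives $3/4\le\delta^he^{4nt_1}$, where $h>0$ is an absolute constant by scale invariance. Hence $n\ge(ck-C)/\eps$. Together with $n\ge cd/\eps$, this proves the theorem.
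\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:ext}}]
\textit{\underline{Part (i).}} Work in an eigenbasis of $\Sigma_0$, with eigenvalues $s_1^2\ge\dots\ge s_d^2$, and let $m=\lceil k\rceil$. Split the coordinates into $I_0=\{i\le m\}$ and $I_l=\{2^{l-1}m<i\le2^lm\}$ for $l\ge1$. There are $O\{\log(d+1)\}$ nonempty blocks. The covariance of block $l$ is at most $\sigma_l^2I$, where $\sigma_0=s_1$ and $\sigma_l=s_{2^{l-1}m}$.

Divide the queries equally among the blocks, and apply Theorem~\ref{thm:main} to block $l$ with failure probability $2^{-l-1}\delta$. Its error is at most $C\sigma_l2^lm\log^2(d+1)/n$. Since the $s_i$ decrease, $\sum_{l\ge1}\sigma_l2^lm\le6\sum_is_i$. Adding the errors proves (i).

\medskip
\textit{\underline{Part (ii).}} Let $\sigma=\|\Sigma\|^{1/2}$ and $M=n/\{C(d+k)\log^2(d+1)\}\ge1$. We allow failure probability $\delta/4$ for each of the next four steps.

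First, result (a) with $O(d+k)$ samples gives $\mu_0$ with $\|\mu_0-\mu\|\le\sigma$. Put $Y=X-\mu_0$, so that $\EE YY^\top\preceq2\sigma^2I$.

Second, result (c) with $O(kM)$ queries gives $q$ such that $\PP(\|Y\|>q)\le M^{-2}$ and $\PP(\|Y\|\ge q)\ge cM^{-2}$. Let $Y'$ be the projection of $Y$ onto the ball of radius $q$. Then $\|\EE Y'-\EE Y\|\le\sqrt2\,\sigma/M$. If $q=0$, return $\mu_0$.

Third, $\tau=\EE\|Y'\|^2$ satisfies $cq^2/M^2\le\tau\le2d\sigma^2$. The variance of $\|Y'\|^2$ is at most $q^2\tau\le CM^2\tau^2$. So result (c) with $O(kM)$ queries gives $\hat\tau$ with $|\hat\tau-\tau|\le\tau/2$.

Fourth, put $\sigma_j^2=2\hat\tau4^{-j}$ for $0\le j\le J'=\lceil\log_4(6d)\rceil$. Then $\sigma_0^2\ge\tau\ge\|\Cov(Y')\|$ and $\sigma_{J'}\le\sigma$. Also $\|\Cov(Y')\|\le2\sigma^2$. Hence the largest index $j_*$ with $\sigma_j^2\ge\|\Cov(Y')\|$ satisfies $\sigma_{j_*}\le3\sigma$. For each $j$, apply Theorem~\ref{thm:main} to $Y'$ with the bound $\sigma_j$, accuracy $\sigma_j/M$ and failure probability $\delta/\{4(J'+1)\}$. Let $\mathsf B_j$ be the closed ball of radius $\sigma_j/M$ about the output.

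Following \citet{Lep90}, take the largest $j$ for which $\mathsf B_0\cap\dots\cap\mathsf B_j$ is nonempty, and return $\mu_0$ plus a point of that intersection. All balls up to $j_*$ contain $\EE Y'$, so this point lies in $\mathsf B_{j_*}$. The error is at most $(6+\sqrt2)\sigma/M$, and the total number of queries is at most $n$.
\end{proof}

\end{document}
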